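\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}

\begin{document}

\title{Quantum state transfer between levitated nanoparticles\\ via free-space dipole-dipole interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the smallest noise with which a motional quantum state can be transferred between two nanoparticles of a levitated array coupled by scattered light in free space. Within the linearized quantum theory of optical binding, the optimum over all time-dependent laser amplitudes, phases, and parametric drives is given exactly by a static convex optimization. The same formula gives the smallest attainable Einstein-Podolsky-Rosen variance. An isolated pair in the far field stays above the classical noise limit, whether or not its coupling is unidirectional. We prove that additional particles remove this limit. In a cubic array of $N$ particles with any fixed spacing, however large compared with the wavelength, an arbitrary state can be sent from one single particle to another with an error that decreases as $\exp(-cN^{1/3})$, and the two particles can be entangled to the same accuracy. No cavity, waveguide, measurement, or squeezed light is used, and the other particles may start in thermal states. The no-go theorem for entanglement by far-field optical binding therefore does not extend from pairs to arrays.
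\end{abstract}

\maketitle

\section{Introduction}

The light scattered between levitated nanoparticles couples their motion with a strength and a reciprocity that are set by the illuminating lasers \cite{Rieser}. This interaction, known as optical binding, has been used to observe non-Hermitian dynamics \cite{Reisenbauer,Liska} and to perform beam-splitter and squeezing operations on thermal motion \cite{Egyed}. Sharma, Hong, and Moskalenko proposed using its unidirectional form to transfer thermal squeezed states and random-phase coherent states between two particles \cite{Sharma}. For quantum states, the obstacle is photon recoil. Rudolph \emph{et al.} derived the quantum theory of optical binding \cite{RudolphPRA} and proved that it cannot entangle two particles in each other's far field in free space \cite{RudolphPRL}; see also Ref.~\cite{Metelmann}. The proposed remedies use detection of the scattered light, squeezed vacuum, a cavity \cite{RudolphPRL}, or a loop of transmission lines \cite{Zambon}. For independent thermal noise, the entanglement threshold \cite{Kafri} has been shown to persist in the presence of mediating oscillators \cite{Li}.

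Recoil noise, however, is not independent from particle to particle, because the scattered fields interfere. The consequences of such interference are well known for the internal states of atoms. Bloch waves of an infinite three-dimensional lattice generically do not radiate \cite{Antezza,Xie}, and subwavelength atomic arrays can improve photon storage exponentially \cite{Asenjo} and mediate nearly lossless exchange of excitations \cite{Guimond,Patti,Brechtelsbauer}. We borrow the idea of dark Bloch waves from these works. The mechanical problem has further difficulties: the spacing exceeds the wavelength, the particles have no optical resonance and may be hot, and every anti-Stokes source comes with a Stokes source of equal strength.

In this work, we first solve the optimal control problem for state transfer and entanglement in an arbitrary array. As in Ref.~\cite{Kraus}, we allow arbitrary local linear operations. The solution has the form of a Kantorovich dual in optimal transport, a tool also used for speed limits \cite{VanVu}, and it resembles Connes' distance formula \cite{Connes}. Next, we evaluate it for two particles and bound it for planar arrays. Finally, we prove that in a cubic array of any spacing the transfer noise between two single particles is exponentially small in the linear size of the array.

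\section{Theoretical Model}
\label{sec:model}

We consider $N$ identical dielectric nanoparticles at equilibrium positions $\mathbf r_j$. Each is illuminated by a beam of wave number $k=2\pi/\lambda$ that is polarized along $x$ and propagates along $z$. As in Refs.~\cite{Sharma,RudolphPRL}, we treat the motion along the beam axis. Its dimensionless quadratures obey $[z_j,p_l]=i\delta_{jl}$, and $b_j=(z_j+ip_j)/\sqrt2$. The linearized master equation of optical binding reads (see Appendix~\ref{app:master})
\begin{align}
\dot\rho={}&-i\Big[\sum_jH_j-\sum_{j\ne l}s_j^*J_{jl}s_l\,z_jz_l,\rho\Big]\nonumber\\
&+\sum_{j,l}s_j^*D_{jl}s_l\big(2z_l\rho z_j-\{z_jz_l,\rho\}\big).
\label{eq:master}
\end{align}
Here $H_j$ is a quadratic Hamiltonian of particle $j$ alone, and $s_j$ is proportional to the complex laser field at that particle. The Hermitian matrices $J$ and $D$ depend only on the geometry. With $\mathbf r=\mathbf r_j-\mathbf r_l$,
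\begin{align}
J_{jl}&=P(-i\nabla/k)\,\frac{\cos kr}{kr}\quad(j\neq l),\qquad J_{jj}=0,\label{eq:J}\\
D_{jl}&=\int\frac{d^2\mathbf n}{4\pi}P(\mathbf n)\,e^{ik\mathbf n\cdot\mathbf r}
=P(-i\nabla/k)\,\frac{\sin kr}{kr}.\label{eq:D}
\end{align}
The radiation pattern is $P(\mathbf n)=(1-n_x^2)(\zeta-n_z)^2$, where $\zeta=1-1/(kz_R)>0$ and $z_R$ is the Rayleigh length. The diagonal element $D_0=2\zeta^2/3+4/15$ describes the recoil heating of a single particle. We write
\begin{equation}
g=J+iD,
\end{equation}
and call the array connected if any two particles are joined by a chain of pairs with $g_{jl}g_{lj}\ne0$.

A \emph{protocol} is any piecewise continuous choice of $s_j(t)$ and $H_j(t)$ on a finite interval $[0,T]$. This includes reciprocal, unidirectional, and Floquet couplings, as well as parametric drives. We assume that $H_j$ can be set independently of $s_j$, for example by an additional electric trap. Modulation of the trap stiffness generates all single-particle rotations and squeezing operations, and has been demonstrated in the quantum regime \cite{Kamba,Rossi}. Gas collisions are neglected.

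We study two tasks for a sender $A$ and a receiver $B$. In \emph{state transfer}, $A$ holds an unknown state, and all other particles start in independent thermal states with occupation $\bar n$. We require unit gain,
\begin{equation}
b_B(T)=b_A(0)+F,\qquad \nu=\langle F^\dagger F\rangle,
\label{eq:transfer}
\end{equation}
where $F$ contains no initial operator of $A$. The number $\nu$ counts the added noise quanta. A scheme based on measurement and classical communication has $\nu\ge1$ \cite{Hammerer}. In \emph{entanglement generation}, $A$ also starts in the thermal state, and we minimize the final Einstein-Podolsky-Rosen variance
\begin{equation}
\Delta=\tfrac12\big[\operatorname{Var}(z_B-z_A)+\operatorname{Var}(p_B+p_A)\big].
\end{equation}
The two particles are entangled if $\Delta<1$ \cite{Duan}. We denote the infima over all protocols by $\nu_{\min}$ and $\Delta_{\min}$.

\section{State transfer and entanglement}

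In this section, we give the exact values of $\nu_{\min}$ and $\Delta_{\min}$, apply them to three geometries, and translate the results into fidelities.

\subsection{Minimal noise}

Assign a real number $\phi_j$ to every particle, let $\Phi=\operatorname{diag}(\phi_j)$, and define the Hermitian matrix
\begin{equation}
M=i(g\Phi-\Phi g^\dagger).
\label{eq:M}
\end{equation}
We call $\phi$ \emph{admissible} if
\begin{equation}
x^\dagger Mx-y^\dagger My\le x^\dagger Dx+y^\dagger Dy
\label{eq:adm}
\end{equation}
for all $x,y\in\mathbb C^N$ that satisfy $|x_j|=|y_j|$ for every $j$. Each of these constraints is linear in $\phi$, so the admissible set is convex.

\medskip\noindent\textbf{Result 1.} \emph{For every connected array, with maxima taken over admissible $\phi$,}
\begin{align}
\nu_{\min}&=\max\{\phi_B-\phi_A:\ |\phi_j|\le\bar n+\tfrac12\ \text{for } j\ne A\},\label{eq:nu}\\
\Delta_{\min}&=\max\{\phi_B-\phi_A:\ |\phi_j|\le\bar n+\tfrac12\ \text{for all } j\}.\label{eq:Delta}
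\end{align}
\emph{In particular, $\Delta_{\min}\le\nu_{\min}$.}
\medskip

The proof is given in Appendices~\ref{app:langevin} and~\ref{app:protocol} and uses no rotating-wave approximation. Its idea is to express $b_B(T)$ through the operators at an earlier time. The commutator $[b_B,b_B^\dagger]=1$ then has a contribution $w_j$ from each particle, which we call its weight. Local operations cannot change the weights, so the light must move one unit of weight from $A$ to $B$. The vectors $x$ and $y$ play the roles of the anti-Stokes and Stokes sources. The left side of Eq.~(\ref{eq:adm}) is the rate of change of $\sum_j\phi_jw_j$, and the right side is the rate at which recoil noise is added.

\subsection{Two nanoparticles}

Consider two particles in the focal plane, separated by $d$ along $y$. Then $g_{AB}=g_{BA}=J_1+iD_1$ with real $J_1$ and $D_1$. As shown in Appendix~\ref{app:pair}, $\nu_{\min}$ is the positive root of
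\begin{equation}
\frac{J_1^2\,\nu^2}{D_0^2-D_1^2}+\frac{D_1^2}{D_0^2}\big[\max(0,\nu-2\bar n-1)\big]^2=1,
\label{eq:pairnu}
\end{equation}
and
\begin{equation}
\Delta_{\min}=\min\Big\{2\bar n+1,\ \sqrt{D_0^2-D_1^2}\big/|J_1|\Big\}.
\label{eq:pairDelta}
\end{equation}
Thus $\Delta_{\min}<1$ exactly when $|g_{AB}|>D_0$, in agreement with the separability conditions of Refs.~\cite{RudolphPRL,Li}. In the far field $|g_{AB}|\simeq\zeta^2/kd$, and for $\zeta=1$ Eq.~(\ref{eq:pairnu}) gives
\begin{equation}
\nu_{\min}\ge\frac{\sqrt{D_0^2-D_1^2}}{|g_{AB}|}\simeq\frac{14}{15}\,kd .
\label{eq:pairbound}
\end{equation}
This is almost six quanta at $d=\lambda$, for any choice of laser phases.

The overlap of $0.999$ reported in Ref.~\cite{Sharma} for thermal squeezed states does not provide a way around this bound. It compares two stationary classical distributions, and the receiver variances given there do not account for the receiver's own noise. In that model the receiver amplitude obeys $\dot a_1=-(\gamma_g+is)a_1+isa_2+\xi_1$, where $\gamma_g$ is the gas damping, $s$ is the coupling, and the noise $\xi_1$ is independent of the sender amplitude $a_2$. The stationary $a_1$ is therefore a sum of two independent terms. The term driven by $\xi_1$ already has the full thermal variance in every quadrature, so no quadrature of the receiver falls below the thermal level.

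\subsection{Planar arrays}

Additional particles in the focal plane help only slowly. For any connected set of $N$ sites of a square lattice with spacing $d>\lambda/\sqrt2$, we find (see Appendix~\ref{app:pair})
\begin{equation}
\nu_{\min}\ge c'/\sqrt{\ln N},
\label{eq:planar}
\end{equation}
where $c'>0$ depends only on $kd$ and $\zeta$. The reason is that every collective mode of such an array radiates out of the plane.

\subsection{Cubic arrays}

Now let the particles occupy the sites $\mathbf r_j=d\,j$, where $j\in\Lambda=\{-R,\dots,R\}^3$ and $N=(2R+1)^3$.

\medskip\noindent\textbf{Result 2.} \emph{For every $kd>0$ and $\zeta>0$ there are constants $c>0$ and $R_0$ such that}
\begin{equation}
\Delta_{\min}\le\nu_{\min}\le(\bar n+1)\,e^{-cR}
\label{eq:main}
\end{equation}
\emph{for all $R\ge R_0$, all $\bar n\ge0$, and any two distinct sites with $|A|_\infty,|B|_\infty\le cR$.}
\medskip

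The proof is given in Appendix~\ref{app:cubic}. Since $kd$ is arbitrary, the result covers arrays in which every pair, taken alone, obeys the no-go theorem of Ref.~\cite{RudolphPRL}. The distance between sender and receiver may grow in proportion to the array. A target noise $\nu$ requires only $N=O(\ln^3[(\bar n+1)/\nu])$ particles, so the initial temperature enters logarithmically.

The mechanism is as follows. A single particle always radiates. A wave packet $u$ of sources whose Bloch vectors avoid the Bragg condition radiates very little, yet it produces a finite field inside the array. When one particle interacts with such a packet, the coupling is proportional to the product of their source amplitudes. We can therefore illuminate the particle weakly and the packet strongly. At the optimal ratio, the added noise is $(D_0\,u^\dagger Du)^{1/2}$, which vanishes as the packet becomes dark. The main step of the proof is to combine these interactions so that the weights left on all other particles cancel. This cancellation removes their thermal noise from the output.

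The effect does not require a perfect lattice. Suppose that each equilibrium position is displaced by a known vector of length at most $\delta$. Suppose also that the light causes additional uncorrelated heating, $D_{jl}\to D_{jl}+\eta\delta_{jl}$ with $\eta\le1$. For sufficiently small $\delta/d$,
\begin{equation}
\nu_{\min}\le(\bar n+1)\big(e^{-cR}+C\delta/d\big)+C\sqrt\eta,
\label{eq:robust}
\end{equation}
where $C$ and the allowed range of $\delta/d$ depend on $kd$, $\zeta$, $A$, and $B$, but not on $R$.

\subsection{Squeezed, coherent, and non-Gaussian states}

Equation~(\ref{eq:transfer}) implies $[F,F^\dagger]=0$. The received state is therefore the input state displaced by a Gaussian random amplitude of mean square $\nu$. If $v_1$ and $v_2$ are the principal variances of this amplitude, then $v_1+v_2=\nu$, and every coherent state arrives with fidelity
\begin{equation}
\mathcal F=[(1+2v_1)(1+2v_2)]^{-1/2}\ge\frac1{1+\nu}.
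\end{equation}
Each quadrature variance grows by at most $2\nu$. A squeezed variance $V$ thus stays below the vacuum value whenever $V+2\nu<1/2$.

For a general input with mean phonon number $n$, take a purification. A displacement by $F$ has the form $\exp(i\sqrt2|F|Z)$, where $Z$ is a quadrature with $\operatorname{Var}Z\le2n+1$. The inequality $|\langle e^{iY}\rangle|^2\ge1-\operatorname{Var}Y$, valid for Hermitian $Y$, gives
\begin{equation}
\mathcal F\ge1-2(2n+1)\nu .
\end{equation}
By Result 2, a single state-independent protocol therefore transfers squeezed, random-phase coherent, Fock, and cat states with exponentially small infidelity. It also preserves their entanglement with any other system.

\section{Conclusion}

We have found the exact noise limits for state transfer and entanglement by optical binding in an arbitrary connected array. An isolated far-field pair adds at least of order $kd$ quanta, and a dilute planar array can improve on this at most logarithmically. In a cubic array of any spacing, the noise is exponentially small in $N^{1/3}$. Free-space photon recoil therefore sets no lower limit on the transfer error between two single nanoparticles.

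These statements hold for Eq.~(\ref{eq:master}), which assumes small axial displacements and neglects multiple scattering. We have allowed individual control of all particles, with no bound on pulse areas or local squeezing. We have not evaluated $c$ and $R_0$, we expect the required arrays to be far larger than present ones, and we do not claim that the exponent $1/3$ is optimal. Result 1 reduces the search for the smallest useful array to a static optimization over the particle positions.

\appendix

\section{Master Equation}
\label{app:master}

We start from the master equation of Refs.~\cite{RudolphPRA,RudolphPRL} for particles of polarizability $\alpha_{\rm p}$ at positions $\mathbf R_j$ in a laser field $\mathbf E$. Besides single-particle Hamiltonians, it contains the potential
\begin{equation}
V=-\frac{\alpha_{\rm p}^2}{4\epsilon_0}\sum_{j\ne l}\mathbf E^*(\mathbf R_j)\cdot\Rp\mathsf G(\mathbf R_j-\mathbf R_l)\,\mathbf E(\mathbf R_l),
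\end{equation}
where $\mathsf G=(\nabla\otimes\nabla+k^2)e^{ikr}/4\pi r$, and the Lindblad operators
\begin{equation}
L_{\mathbf n\mathbf t}=\sqrt{\frac{k^3}{2\epsilon_0\hbar}}\,\frac{\alpha_{\rm p}}{4\pi}\sum_j\mathbf t^*\cdot\mathbf E(\mathbf R_j)\,e^{-ik\mathbf n\cdot\mathbf R_j}
\end{equation}
for scattering into direction $\mathbf n$ with polarization $\mathbf t$.

Set $\mathbf R_j=\mathbf r_j+z_0z_j\mathbf e_z$, where $z_0$ is the oscillator length at a reference trap frequency. To first order, $\mathbf E(\mathbf R_j)=E_j\mathbf e_x(1+ik\zeta z_0z_j)$. For each ordered pair, the coefficient of $z_jz_l$ in $V$ contains
\begin{equation}
(-ik\zeta+\partial_z)(ik\zeta-\partial_z)\Rp\mathsf G_{xx}=\frac{k^5}{4\pi}J_{jl}.
\end{equation}
The term of $L_{\mathbf n\mathbf t}$ linear in $z_j$ carries the factor $ikz_0(\zeta-n_z)$, and the polarization sum gives $1-n_x^2$. With
\begin{equation}
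s_j=\alpha_{\rm p}z_0E_j\sqrt{k^5/(16\pi\epsilon_0\hbar)},
\end{equation}
we obtain Eq.~(\ref{eq:master}). All remaining terms up to second order, including the cross terms with the constant part of $L_{\mathbf n\mathbf t}$, are single-particle Hamiltonians. Their quadratic parts are included in $H_j$. Their linear parts are known forces, which we take to be compensated.

\section{Langevin equation}
\label{app:langevin}

Equation~(\ref{eq:master}) is equivalent to
\begin{align}
\dot z_j&=i[H_j,z_j],\\
\dot p_j&=i[H_j,p_j]+\sum_lK_{jl}z_l+\xi_j,
\end{align}
where $K_{jl}=2\Rp(s_j^*g_{jl}s_l)$. The Gaussian quantum noise obeys
\begin{equation}
\langle\xi_j(t)\xi_l(t')\rangle=2s_j^*D_{jl}s_l\,\delta(t-t').
\label{eq:xi}
\end{equation}

Let $O=b_B(T)$ for state transfer. For entanglement generation let $O=b_B(T)-b_A^\dagger(T)$, so that $\Delta=\frac12\langle\{O,O^\dagger\}\rangle$. At any $t\le T$ we can write
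\begin{equation}
O=\sum_j\big[\alpha_j(t)z_j(t)+\beta_j(t)p_j(t)\big]+\int_t^T\!\sum_j\beta_j\xi_j\,dt'
\label{eq:O}
\end{equation}
with complex coefficients. The Hamiltonian $H_j$ acts on the pair $(\alpha_j,\beta_j)$ by a real matrix of unit determinant. The light contributes
\begin{equation}
\dot\alpha_l=-\sum_j\beta_jK_{jl},\qquad\dot\beta_l=0 .
\label{eq:adjoint}
\end{equation}
The weight of particle $j$ is the commutator of its term in Eq.~(\ref{eq:O}) with the adjoint of that term,
\begin{equation}
w_j=2\Ip(\alpha_j^*\beta_j).
\end{equation}
It is invariant under the action of $H_j$.

Define $x_j=s_j\beta_j$ and $y_j=s_j\beta_j^*$, so that $|x_j|=|y_j|$. Since $\beta_j^*K_{jl}\beta_l=x_j^*g_{jl}x_l+(y_j^*g_{jl}y_l)^*$, Eq.~(\ref{eq:adjoint}) gives $\dot w=f(x,y)$, where
\begin{equation}
f_l(x,y)=2\Ip\big[(y^\dagger g)_l\,y_l-(x^\dagger g)_l\,x_l\big].
\label{eq:f}
\end{equation}
It follows that $\phi\cdot f=x^\dagger Mx-y^\dagger My$. By Eq.~(\ref{eq:xi}), the symmetrized variance of the integral in Eq.~(\ref{eq:O}) accumulates at the rate
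\begin{equation}
\mathcal N(x,y)=x^\dagger Dx+y^\dagger Dy .
\end{equation}
Admissibility is therefore the statement $\phi\cdot f\le\mathcal N$.

Let $e_j$ denote the unit vectors of $\mathbb R^N$. For state transfer, $w(T)=e_B$ and $w(0)=e_A+\tilde w$ with $\tilde w_A=0$. For entanglement generation, $w(T)=e_B-e_A$, and we put $\tilde w=w(0)$. In both cases
\begin{equation}
e_B-e_A=\int_0^Tf\,dt+\tilde w .
\label{eq:balance}
\end{equation}
A particle that starts in the thermal state contributes the variance $(\bar n+\frac12)(|\alpha_j|^2+|\beta_j|^2)\ge(\bar n+\frac12)|\tilde w_j|$. Hence $\nu$, or $\Delta$ in the second task, is at least
\begin{equation}
\int_0^T\mathcal N\,dt+(\bar n+\tfrac12)\|\tilde w\|_1 .
\label{eq:cost}
\end{equation}
Take the scalar product of Eq.~(\ref{eq:balance}) with any $\phi$ allowed in Eq.~(\ref{eq:nu}) or Eq.~(\ref{eq:Delta}), respectively. This shows that expression~(\ref{eq:cost}) is at least $\phi_B-\phi_A$, which proves the lower bounds in Result 1.

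\section{Analysis for the optimal protocol}
\label{app:protocol}

We now show that the lower bounds can be approached. We treat state transfer. For entanglement generation, one drops the condition $\tilde w_A=0$ and the final adjustment of $w_A$, and treats $A$ like the other particles in the last step.

\emph{Duality.} For $v\in\mathbb R^N$, let $\Gamma(v)$ be the infimum of
\begin{equation}
\sum_\mu\mathcal N(x^\mu,y^\mu)+(\bar n+\tfrac12)\|\tilde w\|_1
\label{eq:primal}
\end{equation}
over all finite decompositions
\begin{equation}
v=\sum_\mu f(x^\mu,y^\mu)+\tilde w,\quad|x_j^\mu|=|y^\mu_j|,\quad\tilde w_A=0 .
\label{eq:decomp}
\end{equation}
For $j\neq A$ and $\gamma\in\mathbb C$, the sources $x,y=e_A\pm\gamma e_j$ give $f_A=-4\Ip(\gamma^*g_{jA})$. By connectedness, $f_A$ can thus take either sign, so $\Gamma$ is finite everywhere. It is also subadditive and positively homogeneous.

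By the Hahn-Banach theorem, there is a $\phi$ with $\phi\cdot v\le\Gamma(v)$ for all $v$ and with equality at $v=e_B-e_A$. This $\phi$ is admissible because $\Gamma(f)\le\mathcal N$. It obeys $|\phi_j|\le\bar n+\frac12$ for $j\ne A$ because $\Gamma(\pm e_j)\le\bar n+\frac12$. Hence $\Gamma(e_B-e_A)$ is at most the maximum in Eq.~(\ref{eq:nu}). It remains to turn any decomposition of $e_B-e_A$ into a protocol whose noise is arbitrarily close to the value~(\ref{eq:primal}).

\emph{Elementary steps.} We build the protocol backward from time $T$. It alternates local operations, during which all $s_j=0$, with pulses, during which all $H_j=0$ and the $s_j$ are constant. We give each pulse unit duration; rescaling $s$ makes it as short as desired.

The real and imaginary parts of $(\alpha_j,\beta_j)$ form a real $2\times2$ matrix with determinant $w_j/2$. If $w_j\ne0$, a local operation can therefore produce any other pair of the same weight. In particular, it can give $\beta_j$ any nonzero value. When all weights are nonzero, we realize given sources $(x,y)$ by choosing
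\begin{equation}
\beta_j/\beta_j^*=x_j/y_j,\qquad s_j=x_j/\beta_j,
\end{equation}
with $s_j=0$ wherever $x_j=0$. Since $\beta$ is constant during a pulse, going backward through it changes $w$ by exactly $-f(x,y)$ and adds the noise $\mathcal N(x,y)$.

\emph{Making all weights nonzero.} Suppose that $w_j\ne0$, $\alpha_l=\beta_l=0$, and $g_{jl}\ne0$. Set $\beta_j=1$, and apply a weak pulse to $j$ and $l$ only, with phases such that $K_{jl}\ne0$. By Eq.~(\ref{eq:adjoint}), this gives $\alpha_l=K_{jl}$ and changes nothing else. Rotate particle $l$ so that $(\alpha_l,\beta_l)=(0,K_{jl})$, set $\beta_j=i$, and repeat the pulse. Now $w_l=-2K_{jl}^2\ne0$. The added noise and the change of $w_j$ tend to zero with the pulse strength. By connectedness, finitely many such steps make all weights nonzero, while keeping $w$ arbitrarily close to $w(T)$ and the noise arbitrarily small.

\emph{Main pulses.} Next, apply the sources $\sqrt\sigma\,(x^\mu,y^\mu)$ in sequence, with a common factor $\sigma>0$. Every intermediate weight is an affine function of $\sigma$ that is nonzero at $\sigma=0$. All of them are therefore nonzero except at finitely many $\sigma$, and we may take $\sigma$ arbitrarily close to 1. The resulting $w$ is arbitrarily close to $e_A+\tilde w$. One more weak pulse with $f_A\ne0$ sets $w_A=1$ exactly.

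Finally, a local operation turns the term of $A$ into $b_A$. For $j\ne A$, a local operation gives $|\alpha_j|^2+|\beta_j|^2=|w_j|$ if $w_j\ne0$. If $w_j=0$, the term is a multiple of a single quadrature, and squeezing makes it arbitrarily small. Equation~(\ref{eq:transfer}) then holds with $\nu$ arbitrarily close to the value~(\ref{eq:primal}). This completes the proof of Result 1.

\section{Analysis for pairs and planar arrays}
\label{app:pair}

The diagonal of $M$ drops out of Eq.~(\ref{eq:adm}), because $|x_j|=|y_j|$. For two particles,
\begin{equation}
M_{AB}=iJ_1(\phi_B-\phi_A)-D_1(\phi_A+\phi_B).
\end{equation}
Optimizing the phases of $x$ and $y$, and then their common moduli, reduces Eq.~(\ref{eq:adm}) to $|M_{AB}-D_1|+|M_{AB}+D_1|\le2D_0$. This is the ellipse
\begin{equation}
\frac{J_1^2(\phi_B-\phi_A)^2}{D_0^2-D_1^2}+\frac{D_1^2(\phi_A+\phi_B)^2}{D_0^2}\le1 .
\end{equation}
For $\phi_B-\phi_A=\nu\ge0$ and $|\phi_B|\le\bar n+\frac12$, the smallest value of $|\phi_A+\phi_B|$ is $\max(0,\nu-2\bar n-1)$. This gives Eq.~(\ref{eq:pairnu}). The choice $\phi_A=-\phi_B$ is optimal in Eq.~(\ref{eq:Delta}) and gives Eq.~(\ref{eq:pairDelta}).

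For a general array, take $\phi=-\nu e_A$. The off-diagonal part of $M$ then has norm $\nu(\sum_{j\ne A}|g_{jA}|^2)^{1/2}$. Hence
\begin{equation}
\nu_{\min}\ge D_{\min}\Big(\sum_{j\ne A}|g_{jA}|^2\Big)^{-1/2},
\label{eq:generalbound}
\end{equation}
where $D_{\min}$ is the smallest eigenvalue of $D$. By Eq.~(\ref{eq:D}),
\begin{equation}
u^\dagger Du=\int\frac{d^2\mathbf n}{4\pi}P(\mathbf n)\Big|\sum_ju_je^{-ik\mathbf n\cdot\mathbf r_j}\Big|^2 .
\label{eq:power}
\end{equation}
For the square lattice, keep only the directions with $n_z<0$ and $|n_x|,|n_y|\le\pi/kd$. They cover a full Brillouin zone when $d>\lambda/\sqrt2$. Using $d^2\mathbf n\ge dn_xdn_y$ and Parseval's identity, we find
\begin{equation}
D_{\min}\ge\frac{\pi\zeta^2}{(kd)^2}\Big[1-\frac{\pi^2}{(kd)^2}\Big].
\end{equation}
The coupling decays at least as $1/r$, and the $m$th nearest lattice site lies at a distance of order $d\sqrt m$. The sum in Eq.~(\ref{eq:generalbound}) is therefore $O(\ln N)$, which proves Eq.~(\ref{eq:planar}).

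\section{Analysis for cubic arrays}
\label{app:cubic}

We set $d=1$. Constants denoted by $C$ depend only on $k$ and $\zeta$ unless stated otherwise. We first construct exactly dark sources on the infinite lattice $\mathbb Z^3$ and then truncate them to $\Lambda$.

The cube is connected for large $R$. Indeed, $g_{jl}=P(\mathbf r/r)e^{ikr}/kr+O(r^{-2})$ and $P(\pm\mathbf e_y)=\zeta^2$. For a fixed large integer $L$, two adjacent sites $j$ and $j'$ are therefore both coupled to $j\pm L\mathbf e_y$ in both directions. One of these two sites lies in $\Lambda$ when $R\ge L$.

\subsection{Dispersion of the dark waves}

Let $\mathbb T=\mathbb R^3/2\pi\mathbb Z^3$ be the Brillouin zone, with normalized measure. Let $\mathcal S\subset\mathbb T$ be the image of the sphere $|q|=k$. Its complement $\mathcal D$ is open and dense and consists of the dark Bloch vectors. On $\mathcal D$, the distribution $\varepsilon(q)=\sum_jJ_{j0}e^{-iq\cdot j}$ is the real analytic function
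\begin{equation}
\varepsilon(q)=\frac{4\pi}k\sum_{Q\in2\pi\mathbb Z^3}P\Big(\frac{q+Q}k\Big)\frac{e^{k^2-|q+Q|^2}}{|q+Q|^2-k^2}+\varepsilon_1(q),
\label{eq:ewald}
\end{equation}
where $\varepsilon_1$ is entire.

This is Ewald's decomposition. The Fourier transform of $\cos(kr)/kr$ is the principal value of $(4\pi/k)/a$, with $a=|q|^2-k^2$. Write $1/a=e^{-a}/a+\int_0^1e^{-ta}dt$. After multiplication by $P(q/k)$, Poisson summation of the first term gives the sum in Eq.~(\ref{eq:ewald}), up to a constant from the omitted site $j=0$. In real space the second term is $\int_0^1(4\pi t)^{-3/2}e^{tk^2-r^2/4t}dt$. This function and its derivatives have Gaussian decay for $r\ge1$, so their Fourier sums over $j\ne0$ are entire. The function $\varepsilon$ is real because $J$ is Hermitian.

Define $W(q,\kappa)=\varepsilon(q)-\varepsilon(q-\kappa)$. We need two properties.

(i) \emph{For $\kappa\ne0$ in $\mathbb T$, $W(q,\kappa)$ is not constant in $q$.} The other spheres $|q+Q|=k$, and all spheres $|q-\kappa+Q|=k$, have centers different from the origin. They meet the sphere $|q|=k$ in finitely many circles or points. Choose $q_*$ on this sphere, away from these intersections and with $P(q_*/k)\ne0$. Near $q_*$, $\varepsilon(q)$ is unbounded while $\varepsilon(q-\kappa)$ is bounded.

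(ii) \emph{The vectors $\nabla\varepsilon(q)$, $q\in\mathcal D$, lie in no affine plane.} Given a real vector $v\ne0$, choose $q_*$ on $|q|=k$, away from the other spheres $|q+Q|=k$ and with $P(q_*/k)\,v\cdot q_*\ne0$. Then $v\cdot\nabla\varepsilon$ has a double pole at $q_*$ and is not constant.

\subsection{Sources on the infinite lattice}

We construct a rapidly decreasing matrix $X_{jl}$, $j,l\in\mathbb Z^3$, whose columns will serve as sources. Its transform is
\begin{equation}
\hat X(q,\kappa)=\sum_{j,l}X_{jl}\,e^{-iq\cdot(j-l)-i\kappa\cdot l}.
\end{equation}
We require that $\hat X$ be smooth and supported where both $q$ and $q-\kappa$ lie in $\mathcal D$. We also require
\begin{equation}
\int\hat X\,dq=0,\qquad\int W\hat X\,dq=\Theta(\kappa),
\label{eq:conditions}
\end{equation}
where $\Theta(\kappa)=i(e^{-i\kappa\cdot B}-e^{-i\kappa\cdot A})$.

The support condition implies that $\sum_jX_{jl}e^{-iq\cdot j}$ and $\sum_lX_{jl}e^{iq\cdot l}$ vanish for $q\in\mathcal S$. Hence $DX=XD=0$. The transforms of $JX$ and $XJ$ are $\varepsilon(q)\hat X$ and $\varepsilon(q-\kappa)\hat X$, and integration over $q$ selects the diagonal of a matrix. Equations~(\ref{eq:conditions}) therefore state that
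\begin{equation}
X_{ll}=0,\qquad i(Xg-g^\dagger X)_{ll}=\delta_{lB}-\delta_{lA}.
\label{eq:identity}
\end{equation}

We first solve the conditions near an arbitrary $\kappa_0\in\mathbb T$. We seek finitely many points $q_i$, with $q_i$ and $q_i-\kappa_0$ in $\mathcal D$, and analytic functions $a_i(q',\kappa)$ such that
\begin{equation}
\sum_ia_i=0,\qquad\sum_ia_i\,W(q_i+q',\kappa)=\Theta(\kappa)
\label{eq:local}
\end{equation}
for $(q',\kappa)$ near $(0,\kappa_0)$.

If $\kappa_0\ne0$, property (i) provides two points with different values of $W(\cdot,\kappa_0)$. We take
\begin{equation}
a_1=-a_2=\frac{\Theta(\kappa)}{W(q_1+q',\kappa)-W(q_2+q',\kappa)} .
\end{equation}
If $\kappa_0=0$, write $W=\kappa\cdot\mathbf V$ and $\Theta=\kappa\cdot\bm\theta$, where
\begin{equation}
\mathbf V=\int_0^1\nabla\varepsilon(q-t\kappa)\,dt,\qquad\bm\theta=\int_0^1\nabla\Theta(t\kappa)\,dt .
\end{equation}
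By property (ii), there are four points for which the vectors $(1,\nabla\varepsilon(q_i))\in\mathbb R^4$ are linearly independent. The linear system
\begin{equation}
\sum_{i=1}^4a_i\,\big(1,\mathbf V(q_i+q',\kappa)\big)=\big(0,\bm\theta(\kappa)\big)
\end{equation}
is then invertible near $(0,0)$, and its solution obeys Eq.~(\ref{eq:local}). In both cases $a_i$ is linear in $\Theta$ or $\bm\theta$, with analytic coefficients. These coefficients and the neighborhoods do not depend on $A$ or $B$.

By compactness, finitely many such neighborhoods $U_\mu$ cover $\mathbb T$. We choose them, and a small ball $U_0$ around $q'=0$, so that the $\mu$th local solution is valid on a neighborhood of the closure of $U_0\times U_\mu$. Let $\psi_\mu$ be a smooth partition of unity subordinate to the $U_\mu$. Let $\chi$ be smooth and compactly supported in $U_0$, with $\int\chi\,dq=1$. Then
\begin{equation}
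\hat X(q,\kappa)=\sum_{\mu,i}\psi_\mu(\kappa)\,\chi(q-q_{\mu i})\,a_{\mu i}(q-q_{\mu i},\kappa)
\label{eq:X}
\end{equation}
has the required support and satisfies Eqs.~(\ref{eq:conditions}).

\subsection{Decay of the sources}

We adapt the cutoffs to an integer $m\ge7$ by a standard construction \cite{Hormander}. Convolve each of $\psi_\mu$ and $\chi$ with $m$ copies of one smooth probability density, rescaled to have support of radius $\varrho/m$. For a small fixed $\varrho$, this preserves the support conditions, the partition of unity, and the integral of $\chi$. Each derivative can be placed on a separate copy. Therefore
\begin{equation}
|\partial^n\psi_\mu|,\ |\partial^n\chi|\le C(Cm)^n,\qquad0\le n\le m,
\end{equation}
where $\partial$ is the derivative along any one coordinate. The analytic coefficients obey the same bound by Cauchy's estimate and $n!\le m^n$. If $|A|_\infty,|B|_\infty\le m$, the $n$th derivatives of $\Theta$ and of the components of $\bm\theta$ are at most $2m^{n+1}$. Leibniz's rule now gives
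\begin{equation}
|\partial^m\hat X|\le(C_1m)^m
\end{equation}
along each of the six coordinates, with $C_1$ independent of $m$, $A$, and $B$.

Integrating by parts $m$ times yields $|X_{jl}|\le(C_1m/\ell)^m$, where $\ell=\max(|j-l|_\infty,|l|_\infty)$. Outside $\Lambda\times\Lambda$ we have $\ell>R/2$. Choosing $m=\lfloor R/(2eC_1)\rfloor$, we obtain $|X_{jl}|\le e^{-m}(R/2\ell)^7$ there. Since $O(\ell^5)$ pairs share each value of $\ell$,
\begin{equation}
\tau\equiv\sum_{(j,l)\notin\Lambda\times\Lambda}|X_{jl}|\le CR^6e^{-R/(2eC_1)} .
\label{eq:tail}
\end{equation}

\subsection{Truncation to the finite array}

Let $\phi$ attain the maximum in Eq.~(\ref{eq:nu}). Then $\phi_B-\phi_A=\nu_{\min}$ and $\|\phi\|_\infty\le\bar n+\frac12+\nu_{\min}$.

For a vector $u$ on $\Lambda$ with $u_l=0$, the sources $x,y=u\pm\gamma e_l$ have equal moduli for every $\gamma\in\mathbb C$. Equation~(\ref{eq:adm}) becomes
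\begin{equation}
2\Rp[\gamma^*(Mu)_l]\le u^\dagger Du+|\gamma|^2D_0 .
\end{equation}
Taking $\gamma=(Mu)_l/D_0$ gives
\begin{equation}
|(Mu)_l|\le\sqrt{D_0\,u^\dagger Du}.
\label{eq:onepulse}
\end{equation}
For each $l\in\Lambda$, let $u$ be the $l$th column of $X$ restricted to $\Lambda$, and let $u'$ be the rest of that column. The full column has zero radiation amplitude in every direction, so the amplitudes of $u$ and $u'$ are opposite. Equation~(\ref{eq:power}) then gives $u^\dagger Du\le D_0\|u'\|_1^2$. Since $u_l=X_{ll}=0$, we may sum Eq.~(\ref{eq:onepulse}) over $l$ to obtain
\begin{equation}
\Big|\sum_{j,l\in\Lambda}M_{lj}X_{jl}\Big|\le D_0\tau .
\label{eq:inside}
\end{equation}

Extend $\phi$ by zero to $\mathbb Z^3$, and define $M$ there by Eq.~(\ref{eq:M}). Equation~(\ref{eq:identity}) gives the absolutely convergent identity
\begin{equation}
\sum_{j,l\in\mathbb Z^3}M_{lj}X_{jl}=\phi_B-\phi_A=\nu_{\min}.
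\end{equation}
We also have $|M_{lj}|\le2g_*\|\phi\|_\infty$, where $g_*=\sup|g_{jl}|<\infty$. Splitting the sum into the part~(\ref{eq:inside}) and the tail, we find
\begin{equation}
\nu_{\min}\le D_0\tau+2g_*\tau\,\big(\bar n+\tfrac12+\nu_{\min}\big).
\label{eq:final}
\end{equation}
For large $R$ we have $2g_*\tau\le\frac12$, and thus $\nu_{\min}\le C(\bar n+1)\tau$. Together with Eq.~(\ref{eq:tail}), this proves Result 2 for any $c<1/(2eC_1)$.

\subsection{Imperfections}

Appendices~\ref{app:langevin} and~\ref{app:protocol} apply to any Hermitian $J$ and positive semidefinite $D$, and small displacements keep the array connected. We can therefore use Result 1 for the imperfect array, with the same matrix $X$. For fixed $A$ and $B$, the derivatives of $\hat X$ up to order seven are bounded uniformly in $m$, because convolution with a probability density does not increase the derivatives of the original cutoffs. Hence $\sum_{j,l}|X_{jl}|$ is bounded uniformly in $R$.

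The displacements change each phase in Eq.~(\ref{eq:power}) by at most $k\delta$. The modified matrix $D'$ thus obeys
\begin{equation}
\sqrt{u^\dagger D'u}\le\sqrt{D_0}\,\big(\|u'\|_1+k\delta\|u\|_1\big)+\sqrt\eta\,\|u\|_1 ,
\end{equation}
and $D_0$ is replaced by $D_0+\eta$ in Eq.~(\ref{eq:onepulse}). For $\delta\le1/4$, the off-diagonal elements of $g$ change by at most $C\delta$. The diagonal elements do not enter, since $X_{ll}=0$. The right side of Eq.~(\ref{eq:final}) therefore increases by at most
\begin{equation}
C\tau+C\sqrt\eta+C\delta\,(\bar n+1+\nu_{\min}),
\end{equation}
where $C$ now also depends on $A$ and $B$. For small $\delta$, solving for $\nu_{\min}$ gives Eq.~(\ref{eq:robust}).

\begin{thebibliography}{99}

\bibitem{Rieser} J. Rieser, M. A. Ciampini, H. Rudolph, N. Kiesel, K. Hornberger, B. A. Stickler, M. Aspelmeyer, and U. Deli\'c, Science \textbf{377}, 987 (2022).

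\bibitem{Reisenbauer} M. Reisenbauer \emph{et al.}, Nat. Phys. \textbf{20}, 1629 (2024).

\bibitem{Liska} V. Li\v{s}ka \emph{et al.}, Nat. Phys. \textbf{20}, 1622 (2024).

\bibitem{Egyed} L. Egyed, M. Abuzarli, M. Reisenbauer, I. Coroli, B. A. Stickler, and U. Deli\'c, arXiv:2605.13694.

\bibitem{Sharma} S. Sharma, S. Hong, and A. S. Moskalenko, arXiv:2404.09651.

\bibitem{RudolphPRA} H. Rudolph, U. Deli\'c, K. Hornberger, and B. A. Stickler, Phys. Rev. A \textbf{110}, 063507 (2024).

\bibitem{RudolphPRL} H. Rudolph, U. Deli\'c, K. Hornberger, and B. A. Stickler, Phys. Rev. Lett. \textbf{133}, 233603 (2024).

\bibitem{Metelmann} A. Metelmann and A. A. Clerk, Phys. Rev. A \textbf{95}, 013837 (2017).

\bibitem{Zambon} N. Carlon Zambon, M. Rossi, M. Frimmer, L. Novotny, C. Gonzalez-Ballestero, O. Romero-Isart, and A. Militaru, Phys. Rev. A \textbf{111}, 013521 (2025).

\bibitem{Kafri} D. Kafri and J. M. Taylor, arXiv:1311.4558.

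\bibitem{Li} A. Li, D. Miki, and Y. Chen, arXiv:2605.26215.

\bibitem{Antezza} M. Antezza and Y. Castin, Phys. Rev. Lett. \textbf{103}, 123903 (2009).

\bibitem{Xie} W. Xie and J. C. Schotland, arXiv:2512.24596.

\bibitem{Asenjo} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble, and D. E. Chang, Phys. Rev. X \textbf{7}, 031024 (2017).

\bibitem{Guimond} P.-O. Guimond, A. Grankin, D. V. Vasilyev, B. Vermersch, and P. Zoller, Phys. Rev. Lett. \textbf{122}, 093601 (2019).

\bibitem{Patti} T. L. Patti, D. S. Wild, E. Shahmoon, M. D. Lukin, and S. F. Yelin, Phys. Rev. Lett. \textbf{126}, 223602 (2021).

\bibitem{Brechtelsbauer} K. Brechtelsbauer and D. Malz, Phys. Rev. A \textbf{104}, 013701 (2021).

\bibitem{Kraus} B. Kraus, K. Hammerer, G. Giedke, and J. I. Cirac, Phys. Rev. A \textbf{67}, 042314 (2003).

\bibitem{VanVu} T. Van Vu and K. Saito, Phys. Rev. Lett. \textbf{130}, 010402 (2023).

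\bibitem{Connes} A. Connes, \emph{Noncommutative Geometry} (Academic Press, 1994).

\bibitem{Kamba} M. Kamba, N. Hara, and K. Aikawa, Science \textbf{389}, 1225 (2025).

\bibitem{Rossi} M. Rossi \emph{et al.}, Phys. Rev. Lett. \textbf{135}, 083601 (2025).

\bibitem{Hammerer} K. Hammerer, M. M. Wolf, E. S. Polzik, and J. I. Cirac, Phys. Rev. Lett. \textbf{94}, 150503 (2005).

\bibitem{Duan} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{84}, 2722 (2000).

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Sec.~1.4.

\end{thebibliography}

\end{document}
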